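\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\begin{trivlist} \item[]{\it Proof---}}
{\par\hfill $\square$\end{trivlist}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{{\cal H}}
\newcommand{\supp}{{\rm supp}}
\renewcommand{\d}{{\rm d}}
\newcommand{\ddc}{{\rm dd}^{\rm c}}
\newcommand{\Ball}{{\rm B}}
\renewcommand{\Re}{{\rm Re}\,}
\title{Finite fibres and positive currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Consider a positive plurisubharmonic current $T$ of bidimension $(p,p)$
whose Lelong numbers are bounded below by a positive constant on a dense
part of its support $X$. By a theorem of Dinh and Lawrence, $X$ is
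analytic of pure dimension $p$ and $T=\varphi[X]$ with $\varphi$ weakly
plurisubharmonic. We give a short proof which uses no polynomial hulls.
It rests on one inequality, which bounds the number of points of $X$ in
a fibre of a holomorphic map by the direct image of $T$.
\end{abstract}

\section{Introduction}

A positive current $T$ of bidimension $(p,p)$ on a complex manifold is
{\it plurisubharmonic} when $\ddc T\geq 0$. Skoda \cite{Skoda} showed
that such a current has a Lelong number $\nu(T,a)$ at each point, and
Alessandrini and Bassanelli \cite{AB} showed that this number is the
same in all charts.
\par
Suppose that, for some $\delta>0$, the inequality $\nu(T,a)\geq\delta$
holds on a dense subset of $X:=\supp(T)$. Then $X$ is a subvariety of
pure dimension $p$, and $T$ is the integration current $[X]$ multiplied
by a weakly plurisubharmonic function. This is Theorem~3 of Dinh's
preprint \cite{Dinh}, whose published version is joint with Lawrence
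\cite{DL}. It extends the work of King \cite{King} on closed currents.
Ghiloufi and Dabbek \cite{GD} deduced a variant for plurisuperharmonic
currents from the analyticity criterion of \cite{DL}. Recently, Dinh,
D.-B.~Nguyen and V.-A.~Nguy\^en \cite{DNN} extended Siu's theorem to
positive $\ddc$-closed currents on compact K\"ahler manifolds. Their
method is global, whereas the statement above is local.
\par
The proof in \cite{Dinh} shows that $X$ is $p$-pseudoconcave and has
locally finite $2p$-dimensional Hausdorff measure. The difficult part is
to deduce that $X$ is analytic. This requires a theory of polynomial
$p$-hulls, the theorems of Dinh and Lawrence on hulls of compact sets of
finite length, a slicing argument, and Shiffman's theorem on separately
holomorphic functions.
\par
We will prove the theorem without any of these tools. The direct image
of $T$ by a holomorphic map to $\C^p$, proper on $X$, is a
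plurisubharmonic function $u$. One integration by parts gives
$$u(x)\geq 8^{-p}\delta\cdot
\#\{\mbox{points of } X \mbox{ above } x\}
\quad\mbox{for {\it every} } x.$$
It follows that a suitable linear projection of $X$ is open and has
fibres of bounded cardinality. The maximum principle and Rad\'o's
theorem then give equations for $X$. Apart from the monotonicity which
defines the Lelong number, we use only textbook facts.
\par
Several ideas are borrowed. The use of $u$, the lower bound for the mass
of balls, and the tangent ball argument in Proposition~1(ii) come from
\cite[Section 4]{Dinh}, where $u(x)$ is compared with the Lelong number
at a single point above $x$. To count all the points of a fibre, we
adapt the gluing of weights in Demailly's comparison theorem
\cite[III.7]{Demailly} (see \cite{Ghiloufi} for a comparison theorem for
plurisubharmonic currents). The choice of the projection is a form of a
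lemma of Shiffman \cite{Shiffman}. Section~3 then follows the classical
arguments of Rudin \cite{Rudin} and Bishop \cite{Bishop} (see also
Basener \cite{Basener}). Lemma~4 is a case of Bassanelli's support
theorem \cite{Bassanelli}. All these steps are proved below.

\section{Direct images and fibres}

In this section and the next, $V$ is an open subset of $\C^n$, and $T$
is a positive plurisubharmonic current of bidimension $(p,p)$ on $V$,
with $1\leq p\leq n$. Put
$$\ddc:=\frac{i}{2\pi}\partial\overline\partial,\qquad
\omega:=\ddc|z|^2,\qquad \sigma:=T\wedge\omega^p,\qquad X:=\supp(T).$$
Balls $\Ball(a,r)$ are open, and $bU$ is the boundary of $U$. Two
standard facts will be used. First, the coefficients of $T$ are
measures, dominated by the trace $\sigma$ up to a factor depending only
on $n$ and $p$ \cite[III.1]{Demailly}. Second, the ratio
$r^{-2p}\sigma(\Ball(a,r))$ is a non-decreasing function of $r$
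\cite{Skoda,AB}. Its limit at $r=0$ is the {\it Lelong number}
$\nu(T,a)$.
\par
We assume, in these two sections, that $\nu(T,\cdot)\geq\delta>0$ on a
dense subset of $X$. Then
\begin{equation}\label{mass}
\sigma(\Ball(a,r))\geq\delta r^{2p}
\quad\mbox{whenever } a\in X \mbox{ and } \Ball(a,r)\subset V.
\end{equation}
Indeed, monotonicity gives this at the points $a'$ of the dense subset.
For a general $a$, use $\Ball(a',r-|a-a'|)\subset\Ball(a,r)$ and let
$a'\to a$.

\begin{lemma}
Let $\psi\leq\phi$ be smooth plurisubharmonic functions on an open set
$W\subset V$. If $X\cap\supp(\phi-\psi)$ is compact, then
$$\int_W T\wedge(\ddc\psi)^p\leq\int_W T\wedge(\ddc\phi)^p.$$
\end{lemma}
\begin{proof}
With $\Theta:=\sum_{k=0}^{p-1}(\ddc\phi)^k\wedge(\ddc\psi)^{p-1-k}$, we
have
$$\big\langle T,(\ddc\phi)^p-(\ddc\psi)^p\big\rangle
=\big\langle \ddc T,(\phi-\psi)\Theta\big\rangle\geq 0.$$
\end{proof}

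The next proposition is the main step.

\begin{proposition}
Let $U\subset\subset V$ be open and let $f$ be a holomorphic map with
values in $\C^p$, defined near $\overline U$. Put
$\Omega:=\C^p\setminus f(X\cap bU)$. Then
\begin{enumerate}
\item[\rm (i)] the function $N(x):=\#\big(X\cap U\cap f^{-1}(x)\big)$ is
locally bounded on $\Omega$;
\item[\rm (ii)] the set $E:=f(X\cap U)\setminus f(X\cap bU)$ is open in
$\C^p$.
\end{enumerate}
\end{proposition}
\begin{proof}
The map $f:X\cap U\cap f^{-1}(\Omega)\longrightarrow\Omega$ is proper,
so its image $E$ is closed in $\Omega$. The direct image of
$T|_{U\cap f^{-1}(\Omega)}$ is a positive current of degree $0$ on
$\Omega$ whose $\ddc$ is positive. It is therefore a plurisubharmonic
function $u\geq 0$, and $u=0$ on $\Omega\setminus E$. We claim that
\begin{equation}\label{count}
u(x)\geq 8^{-p}\delta\, N(x)\quad\mbox{for every } x\in\Omega.
\end{equation}
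\par
We can take $x=0$. Let $a_1,\ldots,a_m$ be distinct zeros of $f$ in
$X\cap U$. Fix $r>0$ with $\Ball(0,r)\subset\subset\Omega$ and put
$W:=U\cap\{|f|<r\}$. Let $M$ be a regularized maximum, that is, a smooth
convex function on $\R^2$, non-decreasing in each variable, with
$M(s,t)=\max(s,t)$ when $|s-t|\geq 1$. The function
$$\theta(y):=M(\log|y/r|^2,-2)$$
is smooth and plurisubharmonic on $\C^p$, and equals $\log|y/r|^2$ when
$|y|^2\geq r^2/e$. By Stokes' formula, $(\ddc\theta)^p$ is a probability
measure with compact support in $\Ball(0,r)$. For $0<\epsilon\leq 1$,
put
$$h:=\frac12\sum_{j=1}^m\log\big(|z-a_j|^2+\epsilon^2\big)-A,$$
where $A$ is independent of $\epsilon$ and so large that $h\leq-2$ on
$U$. Define
$$\phi:=\theta\circ f=M(\log|f/r|^2,-2),\qquad
\psi:=M(\log|f/r|^2,h).$$
These functions are smooth and plurisubharmonic on $W$. We have
$\psi\leq\phi$, with equality where $|f|^2\geq r^2/e$, so Lemma~1
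applies.
\par
On $\Ball(a_j,\epsilon)$ we have $\log|f/r|^2\leq 2\log\epsilon+O(1)$
and $h\geq\log\epsilon-O(1)$. Hence, for $\epsilon$ small, these $m$
balls are disjoint, lie in $W$, and on each of them $\psi=h$ and
$$\ddc\psi\geq\frac12\,\ddc\log\big(|z-a_j|^2+\epsilon^2\big)
\geq\frac{\epsilon^2\,\omega}{2(|z-a_j|^2+\epsilon^2)^2}
\geq\frac{\omega}{8\epsilon^2}.$$
By (\ref{mass}) and Lemma~1,
$$8^{-p}\delta\, m\leq\int_W T\wedge(\ddc\psi)^p
\leq\int_W T\wedge(\ddc\phi)^p=\int u\,(\ddc\theta)^p
\leq\sup_{\Ball(0,r)}u.$$
Since $u$ is upper semicontinuous, we get (\ref{count}) by letting
$r\to0$. Since $u$ is locally bounded, (i) follows.
\par
Suppose that some $x\in E$ is not an interior point of $E$. Take
$c\in\Omega\setminus E$ very close to $x$, and a point $y\in E$ nearest
to $c$. Then $u$ vanishes on $\Ball(c,|y-c|)$. As $r\to0$, the
proportion of the volume of $\Ball(y,r)$ occupied by this ball tends to
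$1/2$. The submean inequality gives
$$u(y)\leq\Big(\frac12+o(1)\Big)\sup_{\Ball(y,r)}u
\longrightarrow\frac{u(y)}{2}.$$
So $u(y)=0$, contrary to (\ref{count}). This proves (ii).
\end{proof}

\section{Analyticity of the support}

Fix a point $a\in X$. We first choose a projection, and then describe
$X$ near $a$ as a branched covering.

\begin{lemma}
There are a surjective linear map $\Pi:\C^n\longrightarrow\C^p$ and a
ball $U\subset\subset V$ centred at $a$ such that
$\Pi(a)\not\in\Pi(X\cap bU)$.
\end{lemma}
\begin{proof}
Assume that $a=0$ and $\Ball(0,3R)\subset V$. For $0<\epsilon<R$, let
$S$ be a maximal subset of $X\cap\{R\leq|z|\leq 2R\}$ whose points are
at mutual distances at least $\epsilon$. The balls $\Ball(b,\epsilon/2)$
with $b\in S$ are disjoint, so (\ref{mass}) gives
$\#S=O(\epsilon^{-2p})$.
\par
Consider the pairs $(\Pi,\rho)$ with $\Pi$ linear, $\|\Pi\|\leq1$ and
$R\leq\rho\leq 2R$. Call such a pair bad if $\Pi$ has a zero on
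$X\cap\{|z|=\rho\}$. In that case, some $b\in S$ satisfies
$$|\Pi(b)|\leq\epsilon\quad\mbox{and}\quad
\big|\rho-|b|\big|\leq\epsilon.$$
As $|b|\geq R$, these conditions define a set of pairs of Lebesgue
measure $O(\epsilon^{2p+1})$, uniformly in $b$. So the set of bad pairs
has measure $O(\epsilon)$, hence measure zero. Choose a pair which is
not bad and has $\Pi$ surjective, and take $U:=\Ball(0,\rho)$.
\end{proof}

Let $D$ be a ball centred at $\Pi(a)$ whose closure does not meet
$\Pi(X\cap bU)$. Put
$$Y:=X\cap U\cap\Pi^{-1}(D),\qquad Y_x:=Y\cap\Pi^{-1}(x).$$
By Proposition~1(i), $\#Y_x$ has a finite maximum $m\geq1$ on $D$. The
fibres vary continuously in the following sense.
\begin{enumerate}
\item[$(*)$] {\it Let $x\in D$. Surround the points $b\in Y_x$ by balls
$B_b\subset\subset U$, centred at these points, with disjoint closures.
For $x'$ near $x$, the set $Y_{x'}$ lies in $\bigcup B_b$ and meets
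every $B_b$.}
\end{enumerate}
The first assertion holds because $\Pi:Y\longrightarrow D$ is proper.
The second is Proposition~1(ii), applied to $B_b$ and $\Pi$.
\par
Let $G:=\{x\in D,\ \#Y_x=m\}$. If $x\in G$, then by $(*)$, for all $x'$
in a neighbourhood $D'$ of $x$, each $B_b$ contains exactly one point
$s_b(x')$ of $Y_{x'}$, and there are no others. Thus $G$ is open. By
$(*)$ again, the maps $s_b:D'\longrightarrow B_b$ are continuous.

\begin{lemma}
The maps $s_b$ are holomorphic.
\end{lemma}
\begin{proof}
Write $s:=s_b$ and $\Pi=(\Pi_1,\ldots,\Pi_p)$. Take a polydisc
$Q=\Delta\times Q'\subset\subset D'$, with $\Delta\subset\C$, and a
point $c\in Q'$. For a holomorphic polynomial $g$ on $\C^n$, put
$$\gamma(t):=g(s(t,c)),\qquad t\in\overline\Delta.$$
The open set $U':=B_b\cap\Pi^{-1}(Q)$ satisfies $X\cap U'=s(Q)$ and
$X\cap bU'=s(bQ)$. Apply Proposition~1(ii) to $U'$ and
$f:=(g,\Pi_2,\ldots,\Pi_p)$, and intersect the resulting open set with
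$\C\times\{c\}$. We find that $\gamma(\Delta)\setminus\gamma(b\Delta)$
is open in $\C$. Consequently,
$$\max_{\overline\Delta}\Re\gamma=\max_{b\Delta}\Re\gamma.$$
\par
Choose polynomials $q_k(t)$ such that $\Re q_k\to\Re\gamma$ uniformly on
the circle $b\Delta$. The last identity, applied with
$\pm(g-q_k\circ\Pi_1)$ in place of $g$, shows that the convergence is
uniform on $\overline\Delta$. So $\Re\gamma$ is harmonic on $\Delta$,
whatever $g$ is. Using also $ig$, $\Pi_1g$ and $i\Pi_1g$, we see that
$\gamma$ and $t\gamma$ are harmonic. Therefore
$$\frac{\partial\gamma}{\partial\overline t}
=\frac{\partial^2(t\gamma)}{\partial t\,\partial\overline t}
-t\,\frac{\partial^2\gamma}{\partial t\,\partial\overline t}=0.$$
Thus $s$ is holomorphic in the first variable, and likewise in each of
the others. Being continuous, it is holomorphic by Cauchy's formula.
\end{proof}

Recall Rad\'o's theorem \cite[Chapter 4]{Narasimhan}: a continuous
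function on an open subset of $\C^p$, holomorphic outside its zero set,
is holomorphic.

\begin{proposition}
The set $X$ is a subvariety of $V$ of pure dimension $p$.
\end{proposition}
\begin{proof}
It is enough to treat the neighbourhood $Y$ of $a$ in $X$. Choose
$x_0\in G$ and a linear form $\ell$ on $\C^n$ which is injective on
$Y_{x_0}$. Define
$$F(x):=\prod_{b,b'\in Y_x,\ b\not=b'}\ell(b-b')\ \mbox{ on } G,
\qquad F:=0\ \mbox{ on } D\setminus G.$$
By Lemma~3, $F$ is holomorphic on $G$. It is also continuous at each
$x\in D\setminus G$. Indeed, take the balls of $(*)$ arbitrarily small.
There are fewer than $m$ of them, so for $x'\in G$ near $x$ two points
of $Y_{x'}$ lie in the same ball. One factor of $F(x')$ is then small,
and the others are bounded. By Rad\'o's theorem, $F$ is holomorphic on
$D$. Moreover $F(x_0)\not=0$.
\par
For a linear form $\xi$ on $\C^n$, and for $z\in\Pi^{-1}(D)$ with
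$F(\Pi(z))\not=0$, put
$$P_\xi(z):=\prod_{b\in Y_{\Pi(z)}}\xi(z-b).$$
This function is holomorphic by Lemma~3. Since $Y$ is bounded, Riemann's
theorem extends it holomorphically to $\Pi^{-1}(D)$. Approach an
arbitrary $z\in\Pi^{-1}(D)$ by a sequence on which $F\circ\Pi\not=0$.
After extracting a subsequence, $(*)$ gives integers $m_b\geq1$,
independent of $\xi$, such that
$$P_\xi(z)=\prod_{b\in Y_{\Pi(z)}}\xi(z-b)^{m_b}.$$
This vanishes for all $\xi$ if and only if $z\in Y$. So $Y$ is the set
of common zeros of the coefficients of the polynomial
$\xi\mapsto P_\xi$, and is analytic. Finally,
$Y\cap\{F\circ\Pi\not=0\}$ is a manifold of dimension $p$, and it is
dense in $Y$ by $(*)$.
\end{proof}

\section{Positive currents}

Let $X$ be a subvariety of pure dimension $p$ of a complex manifold. A
locally integrable function $\varphi$ on $X$ is {\it weakly
plurisubharmonic} if $\ddc(\varphi[X])\geq0$ and $\varphi$ is, locally,
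essentially bounded above. We can now state the theorem of
\cite{Dinh,DL}.

\begin{theorem}
Let $V$ be any complex manifold and let $T$ be a positive current of
bidimension $(p,p)$ on $V$ with $\ddc T\geq0$. Suppose that, for some
$\delta>0$, the points where $\nu(T,\cdot)\geq\delta$ are dense in
$X:=\supp(T)$. Then $X$ is a complex subvariety of $V$ of pure dimension
$p$, and $T=\varphi[X]$ for a weakly plurisubharmonic function $\varphi$
on $X$.
\end{theorem}

If $p=0$, then $T$ is a locally finite measure with atoms of mass at
least $\delta$ on a dense subset of $X$, and the assertion is clear. Let
$p\geq1$. Since $\varphi$ is unique up to a null set, we can work in a
chart. Proposition~2 gives the assertion on $X$. The lemma below gives
the assertion on $\varphi$, because $\ddc(\varphi[X])=\ddc T\geq 0$.

\begin{lemma}
Let $T$ be a positive plurisubharmonic current of bidimension $(p,p)$,
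$p\geq 1$, on an open subset of $\C^n$. If $T$ is supported by a
subvariety $X$ of pure dimension $p$, then $T=\varphi[X]$ with $\varphi$
non-negative and locally bounded on $X$.
\end{lemma}
\begin{proof}
By monotonicity, $\sigma(\Ball(a,r))=O(r^{2p})$, locally uniformly in
$a$. So $\sigma$ is locally dominated by a multiple of the Hausdorff
measure $\H^{2p}|_X$. Hence $T$ has no mass on the singular part of $X$,
and $\sigma=\varphi\,[X]\wedge\omega^p$ with $\varphi\geq0$ locally
bounded. It remains to check that $T=\varphi[X]$ near a regular point.
\par
Choose coordinates $(x,w)\in\C^p\times\C^{n-p}$ in which $X=\{w=0\}$,
and put $\omega_t:=\ddc(|x|^2+t^2|w|^2)$ for $t>0$. The coefficients of
$T$ and $\ddc T$ are measures carried by $X$. So both currents
annihilate the forms whose coefficients vanish on $X$. For every test
function $\eta$, we deduce that
$$0=\big\langle\ddc T,\eta|w|^2\omega_t^{p-1}\big\rangle
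=\big\langle T,\eta\,\ddc|w|^2\wedge\omega_t^{p-1}\big\rangle.$$
Differentiating in $t$, we see that $T\wedge\omega_t^p$ does not depend
on $t$. This measure is the trace of $T$ in the coordinates $(x,tw)$.
Let $\beta$ be a monomial of bidegree $(p,p)$ in the differentials of
$x,\overline x,w,\overline w$, with $k\geq1$ factors of the form
$\d w_j$ or $\d\overline w_j$. Since the trace dominates the
coefficients,
$$t^k|T\wedge\beta|\leq C\,T\wedge\omega_t^p=C\,T\wedge\omega_1^p,$$
where $C$ depends only on $n$ and $p$. Letting $t\to\infty$, we get
$T\wedge\beta=0$.
\par
Thus $T$ annihilates each test form whose pull-back to $X$ is zero. Any
test $(p,p)$-form $\alpha$ in this chart has the same pull-back to $X$
as $g\,\omega^p$, for some test function $g$. Therefore
$\langle T,\alpha\rangle=\int g\,\d\sigma=\int_X\varphi\alpha$.
\end{proof}

Theorem~1 is proved. As in \cite{Dinh}, it yields the following
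extension of King's theorem.

\begin{corollary}
A locally rectifiable positive plurisubharmonic current is a locally
finite sum of integration currents on subvarieties, with positive
integer coefficients. It is therefore closed.
\end{corollary}
\begin{proof}
In a chart, the mass measure of $T$ has density at least $1$ almost
everywhere with respect to itself \cite[4.1.28]{Federer}, and it is
dominated by a constant multiple of $\sigma$. So Theorem~1 gives
$T=\varphi[X]$, and $\varphi$ takes integer values almost everywhere. On
the regular part of $X$, the plurisubharmonic representative of
$\varphi$ equals its essential upper limit at each point, so all its
values are integers. By upper semicontinuity, it has a local maximum at
each point, and is thus locally constant. Hence $\varphi$ is essentially
constant on each irreducible component of $X$. These constants are
positive since $X=\supp(T)$.
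\end{proof}

\section{Further remarks}

Finiteness of the Hausdorff measure of $X$ shows directly only that
almost every fibre of a projection is finite. It gives no uniform bound
for their cardinality. In \cite{Dinh}, the current is set aside once
this finiteness and the pseudoconcavity of $X$ are known, and the theory
of hulls does the rest. Inequality (\ref{count}) uses the current to
bound every fibre, which is why the elementary argument of Section~3 is
enough.
\par
The hull theorems of \cite{Dinh}, and its Theorems 3' and 4, have other
hypotheses, which do not provide the uniform estimate (\ref{mass}). They
are not reproved here.

\begin{thebibliography}{99}

\bibitem{AB} L. Alessandrini and G. Bassanelli, Lelong numbers of
positive plurisubharmonic currents, {\it Results Math.} {\bf 30} (1996),
191--224.

\bibitem{Basener} R. F. Basener, A generalized Shilov boundary and
analytic structure, {\it Proc. Amer. Math. Soc.} {\bf 47} (1975),
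98--104.

\bibitem{Bassanelli} G. Bassanelli, A cut-off theorem for
plurisubharmonic currents, {\it Forum Math.} {\bf 6} (1994), 567--595.

\bibitem{Bishop} E. Bishop, Holomorphic completions, analytic
continuation, and the interpolation of semi-norms, {\it Ann. of Math.}
{\bf 78} (1963), 468--500.

\bibitem{Demailly} J.-P. Demailly, {\it Complex analytic and
differential geometry}, online book, 2012.

\bibitem{Dinh} T.-C. Dinh, Polynomial hulls and positive currents,
arXiv:math/0206308 (2002).

\bibitem{DL} T.-C. Dinh and M. G. Lawrence, Polynomial hulls and
positive currents, {\it Ann. Fac. Sci. Toulouse Math.} (6) {\bf 12}
(2003), 317--334.

\bibitem{DNN} T.-C. Dinh, D.-B. Nguyen and V.-A. Nguy\^en, Siu's
analyticity theorem for positive pluriharmonic currents,
arXiv:2606.29680 (2026).

\bibitem{Federer} H. Federer, {\it Geometric measure theory}, Springer,
1969.

\bibitem{Ghiloufi} N. Ghiloufi, On the Lelong-Demailly numbers of
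plurisubharmonic currents, arXiv:1110.3638 (2011).

\bibitem{GD} N. Ghiloufi and K. Dabbek, On the tangent cones to
plurisubharmonic currents, arXiv:1112.3469 (2011).

\bibitem{King} J. R. King, The currents defined by analytic varieties,
{\it Acta Math.} {\bf 127} (1971), 185--220.

\bibitem{Narasimhan} R. Narasimhan, {\it Several complex variables},
University of Chicago Press, 1971.

\bibitem{Rudin} W. Rudin, Analyticity, and the maximum modulus
principle, {\it Duke Math. J.} {\bf 20} (1953), 449--457.

\bibitem{Shiffman} B. Shiffman, On the removal of singularities of
analytic sets, {\it Michigan Math. J.} {\bf 15} (1968), 111--120.

\bibitem{Skoda} H. Skoda, Prolongement des courants, positifs, ferm\'es
de masse finie, {\it Invent. Math.} {\bf 66} (1982), 361--376.

\end{thebibliography}
\end{document}
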